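# A Hilbert–Schmidt proof of the semiclassical limit of orthonormal Strichartz estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshiya proved that an orthonormal Strichartz estimate for a variable-coefficient Schrödinger operator implies the velocity-average estimate for its Hamiltonian flow. We give a short, self-contained proof, with an explicit constant. It uses Plancherel's theorem and one Taylor expansion, and needs no parametrix or pseudodifferential calculus. We also shorten the proof of his orthonormal estimates on nontrapping scattering manifolds.

## 1. Results

Throughout, $D=-i\partial$ and

$$2\le q\le\infty,\qquad 2\le r<\infty,\qquad \frac2q=d\Big(\frac12-\frac1r\Big).$$

For operators $U(t)$ on $L^2(X)$, the *orthonormal Strichartz estimate* is

$$\Big\|\sum_j\nu_j|U(t)f_j|^2\Big\|_{L^{q/2}_tL^{r/2}_x}\le C_0\|\nu\|_{\ell^\beta}\tag{OS}$$

for all orthonormal systems $(f_j)$ and all complex sequences $\nu$. The class $S^{2,0}$ consists of the smooth functions on $\mathbb R^{2d}$ with $|\partial_x^\mu\partial_\xi^{\mu'}p|\lesssim\langle x\rangle^{-|\mu|}\langle\xi\rangle^{2-|\mu'|}$.

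The main theorem of [H] is the following, to which we add the value of the constant.

**Theorem A** ([H, Theorem 1.4]). *Let $p\in S^{2,0}$ be real and homogeneous of degree 2 in $\xi$. Assume that $H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$ has a complete flow $\Phi_t$, and that $P=p^w(x,D)$ is essentially self-adjoint on $C_c^\infty(\mathbb R^d)$. If $U(t)=e^{-itP}$ satisfies (OS) with $\beta=\frac{2r}{r+2}$, then*

$$\Big\|\int_{\mathbb R^d} f\circ\Phi_{-t}(x,\xi)\,d\xi\Big\|_{L^{q/2}_tL^{r/2}_x}\le(2\pi)^{2/q}\,C_0\,\|f\|_{L^\beta(\mathbb R^{2d})}.\tag{1}$$

A companion theorem establishes (OS) on scattering manifolds. A *scattering manifold* is the interior $X$ of a compact manifold $M$ with connected boundary, with a metric of the form $g=\varrho^{-4}d\varrho^2+\varrho^{-2}g_\partial(\varrho)$ near $\partial M$. Here $\varrho$ is a boundary defining function and $g_\partial$ is a smooth family of metrics on $\partial M$. It is *nontrapping* if every geodesic tends to $\partial M$ in both time directions.

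**Theorem B** ([H, Theorem 1.3]). *Let $X$ be a nontrapping scattering manifold of dimension $d\ge3$. Let $V\in C^\infty(M)$ be real, with $V=O(\varrho^{2+\varepsilon})$ for some $\varepsilon>0$. Assume that $P=-\Delta_g+V$ has no nonpositive eigenvalue and no zero resonance. Then $U(t)=e^{itP}$ satisfies (OS) if either*

- *$2\le r<\frac{2(d+1)}{d-1}$ and $\beta=\frac{2r}{r+2}$, or*
- *$\frac{2(d+1)}{d-1}\le r<\frac{2d}{d-2}$ and $1\le\beta<\frac q2$.*

### Previous proofs

For $P=-\Delta$, Theorem A is in [S] and [BHLNS, Proposition 5.1]. Other Fourier multipliers are treated in [BLN]. These proofs use explicit formulas for the evolution. For variable coefficients, the only proof I know is that of [H], which establishes almost-everywhere convergence of the quantum densities. It requires:

1. a high-order Egorov parametrix in the scattering calculus;
2. trace-norm estimates for its remainder;
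3. repeated diagonal extraction of subsequences;
4. a semiclassical Schatten-norm bound for Weyl quantizations.

For $P=-\Delta$, (OS) is due to Frank, Lewin, Lieb and Seiringer [FLLS] and to Frank and Sabin [FS]. Abstract versions appear in [H2] and [FMSW]. Hadama and Toyoshima [HT] reach the critical exponents by a longer argument.

The proof of Theorem B in [H] starts from a decomposition of the propagator due to Hassell and Zhang [HZ]. It interpolates truncated singular integrals in Lorentz spaces, removes the truncation, and interpolates again to fill the range of exponents. It then adds $V$ by resolvent estimates and smooth perturbation theory.

### What is new

**The main contribution is the proof of Theorem A in §3, which uses none of items 1–4.** We do not take limits of densities. Instead we let the operator in the dual estimate act on Hilbert–Schmidt kernels. There it converges strongly to multiplication by its classical counterpart. Testing on the contraction $1_E(x)1_E(hD)$ finishes the proof. Only textbook facts are assumed.

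The $L^2$ approach to the classical limit is an old idea; see [MR] and [AP] for Schrödinger operators with potentials. Comparing a trace with a phase-space integral is in the spirit of the Szegő limit theorems and the Berezin–Lieb inequalities. The new observation is that strong $L^2$ convergence alone suffices for Theorem A.

For Theorem B (§4) we keep the geometric input [HZ], which says nothing about orthonormal systems. We replace the rest of the argument of [H] by one application of the three-lines theorem, covering both ranges at once. The method is a variant of [FS]. Choosing time kernels that are locally integrable on both edges of the strip is an idea also found in Feng, Lee and Lee [FLL], and I claim no priority for it.

## 2. Duality

Let $X$ be $\mathbb R^d$ or a scattering manifold, and let $U(t)$ be uniformly bounded and strongly measurable. Inner products are linear in the second variable. Assume $r>2$ and $1<\beta<\infty$, and put

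$$a=(q/2)',\qquad b=(r/2)',\qquad\alpha=\beta',\qquad\|W\|_*=\|W\|_{L^a_tL^b_x}.$$

A *weight* is a nonnegative, compactly supported simple function $W$ on $\mathbb R\times X$. By mixed-norm duality and monotone convergence, every measurable $\rho\ge0$ satisfies

$$\|\rho\|_{L^{q/2}_tL^{r/2}_x}=\sup\Big\{\iint\rho W:\ W\text{ a weight},\ \|W\|_*\le1\Big\}.\tag{2}$$

This includes the case $q=2$, $a=\infty$. For a weight $W$, define the bounded nonnegative operator

$$A_W=\int U(t)^*W(t)U(t)\,dt .$$

The next lemma is the duality principle of [FLLS] and [FS].

**Lemma 1.** *(OS) holds if and only if $\operatorname{Tr}A_W^\alpha\le(C_0\|W\|_*)^\alpha$ for every weight $W$.*

*Proof.* Every bounded operator $A\ge0$ satisfies

$$\operatorname{Tr}A^\alpha=\sup\sum_j\langle f_j,Af_j\rangle^\alpha,\tag{3}$$

where the supremum is over finite orthonormal systems. Indeed, Jensen's inequality gives "$\ge$". If the supremum is finite, each projection $1_{[\delta,\infty)}(A)$ with $\delta>0$ has finite rank. Then $A$ is compact, and its eigenvectors give "$\le$".

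In (OS) we may assume $\nu_j\ge0$. Since

$$\iint W\sum_j\nu_j|U(t)f_j|^2=\sum_j\nu_j\langle f_j,A_Wf_j\rangle,$$

the lemma follows from (2), (3) and the duality of $\ell^\beta$ and $\ell^\alpha$. ∎

## 3. Proof of Theorem A

Differentiate $p(x,\lambda\xi)=\lambda^2p(x,\xi)$ twice in $\lambda$ and let $\lambda\downarrow0$. This gives

$$p(x,\xi)=\xi\cdot Q(x)\xi,\qquad Q(x)=\tfrac12\partial_\xi^2p(x,0).$$

The matrix $Q$ is real, symmetric, and bounded with all its derivatives. The Weyl quantization of $p$ is therefore the differential operator

$$P=D\cdot Q(x)D+c(x),\tag{4}$$

where $c=-\frac14\sum_{j,k}\partial_j\partial_kQ_{jk}$. We use only that $c$ is real and bounded.

### 3.1. The evolution of kernels

Let $\hat u(x,v)$ be the unitary Fourier transform of $u(x,\xi)$ in $\xi$. For $h>0$ set

$$(J_hu)(x,y)=(2\pi h)^{-d/2}\int e^{i(x-y)\cdot\xi/h}u(x,\xi)\,d\xi=h^{-d/2}\,\hat u\Big(x,\frac{y-x}h\Big).$$

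The map $J_h$ is unitary on $L^2(\mathbb R^{2d})$, preserves the Schwartz space, and commutes with multiplication by functions of $x$. Define

$$T_h(t)=J_h^{-1}\big(e^{-ithP}\otimes e^{ithP}\big)J_h,\qquad T(t)u=u\circ\Phi_{-t}.$$

Both are unitary groups, the second by Liouville's theorem.

**Lemma 2.** *For each $t$, $T_h(t)\to T(t)$ strongly as $h\to0$.*

*Proof.* Write $T_h(t)=e^{-itL_h}$. On Schwartz functions, $L_h=J_h^{-1}h(P_x-P_y)J_h$. To see this, note that the generator of the tensor-product group acts as $h(P_x-P_y)$ on sums of products of test functions. These are dense in $H^2(\mathbb R^{2d})$, the coefficients are bounded, and the generator is closed.

Conjugation by $J_h$ makes the substitutions

$$x\mapsto x,\qquad y\mapsto x+hD_\xi,\qquad hD_x\mapsto\xi+hD_x,\qquad hD_y\mapsto-\xi .$$

Here $F(x+hD_\xi)$ means multiplication of $\hat u(x,v)$ by $F(x+hv)$. Hence

$$L_h=\frac1h\Big[(\xi+hD_x)\cdot Q(x)(\xi+hD_x)-\xi\cdot Q(x+hD_\xi)\,\xi\Big]+h\big[c(x)-c(x+hD_\xi)\big].$$

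By Taylor's formula,

$$Q(x+hv)=Q(x)+h\sum_lv_l\,\partial_lQ(x)+R_h(x,v),\qquad|R_h|+|\nabla_vR_h|\lesssim h^2\langle v\rangle^2 .$$

Insert this into $L_h$. The terms of order $h^{-1}$ cancel. The terms of order $h^0$ in $iL_hu$ are, summing over repeated indices,

$$\partial_{x_j}(Q_{jk}\xi_ku)+\xi_jQ_{jk}\partial_{x_k}u-\xi_j(\partial_lQ_{jk})\,\partial_{\xi_l}(\xi_ku).$$

The two terms in which $u$ is not differentiated cancel, because $Q$ is symmetric. What remains is $2Q\xi\cdot\partial_xu-\partial_xp\cdot\partial_\xi u=H_pu$. Since $\xi$ acts on $\hat u$ as $i\partial_v$, Plancherel's theorem bounds the other terms:

$$\|(iL_h-H_p)u\|_2\lesssim h\sum_{|\mu|\le2}\big\|\langle v\rangle^2\partial_{x,v}^\mu\hat u\big\|_2 .\tag{5}$$

Now let $u\in C_c^\infty(\mathbb R^{2d})$ and $u_s=T(s)u$. Since the flow is complete, $u_s$ is smooth in $(s,x,\xi)$ and is supported in a fixed compact set for $|s|\le|t|$. Also $\partial_su_s=-H_pu_s$. By (5),

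$$T(t)u-T_h(t)u=\int_0^tT_h(t-s)(iL_h-H_p)u_s\,ds=O(h)\quad\text{in }L^2 .$$

Density and unitarity complete the proof. ∎

### 3.2. The estimate

If $r=2$, then $q=\infty$, $\beta=1$ and $C_0\ge1$, so (1) follows from Liouville's theorem. Let $r>2$. Then $1/\alpha=1/2-1/r$, and so $2\alpha/q=d$.

Fix a weight $W$. Let $x_t(x,\xi)$ be the position component of $\Phi_t(x,\xi)$, and put

$$A_h=\int e^{ithP}W(t)e^{-ithP}\,dt,\qquad \mathcal XW(x,\xi)=\int W\big(t,x_t(x,\xi)\big)\,dt .$$

**Upper bound for the trace.** The operator $A_h$ is that of Lemma 1 for the weight $h^{-1}W(t/h,x)$, whose norm is $h^{-2/q}\|W\|_*$. Therefore

$$h^d\operatorname{Tr}A_h^\alpha\le(C_0\|W\|_*)^\alpha.\tag{6}$$

**Strong limit.** Since $J_h$ commutes with $W(t,x)$,

$$\widetilde A_h:=J_h^{-1}(A_h\otimes1)J_h=\int T_h(-t)W(t)T_h(t)\,dt .$$

By Lemma 2 and dominated convergence, this tends strongly to $\int T(-t)W(t)T(t)\,dt$, which is multiplication by $\mathcal XW$. All these operators are nonnegative, with norm at most $\int\|W(t)\|_\infty\,dt$. Approximating $s^\alpha$ uniformly by polynomials gives

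$$\widetilde A_h^\alpha\to(\mathcal XW)^\alpha\quad\text{strongly}.\tag{7}$$

**Lower bound for the trace.** Let $E\subset\mathbb R^d$ be a ball and let $u=1_{E\times E}$. The operator $B=1_E(x)1_E(hD)$ has norm at most 1, and its kernel is $(2\pi h)^{-d/2}J_hu$. Applying $A_h^\alpha\otimes1$ to the kernel of $B$ gives the kernel of $A_h^\alpha B$. Hence

$$\langle u,\widetilde A_h^\alpha u\rangle=(2\pi h)^d\operatorname{Tr}(B^*A_h^\alpha B)\le(2\pi h)^d\operatorname{Tr}A_h^\alpha .\tag{8}$$

Let $h\to0$ in (8), using (6) and (7). We obtain

$$\int_{E\times E}(\mathcal XW)^\alpha\le(2\pi)^d(C_0\|W\|_*)^\alpha .$$

Letting $E\uparrow\mathbb R^d$ gives $\|\mathcal XW\|_\alpha\le(2\pi)^{2/q}C_0\|W\|_*$. By Liouville's theorem and Hölder's inequality,

$$\iint W(t,x)\int|f|\circ\Phi_{-t}(x,\xi)\,d\xi\,dx\,dt=\int_{\mathbb R^{2d}}|f|\,\mathcal XW\le(2\pi)^{2/q}C_0\|f\|_\beta\|W\|_* .$$

By (2), this proves (1). ∎

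## 4. Proof of Theorem B

Put $\sigma=d/2$. We quote the following published result, on which [H] also relies.

**Hassell–Zhang decomposition** ([HZ, §§1.3, 5, 6]). *Let $X$ be a nontrapping scattering manifold of dimension $d\ge3$. Let $V\in C^\infty(M)$ be real with $V=O(\varrho^3)$. Assume that $P=-\Delta_g+V$ has no nonpositive eigenvalue and no zero resonance. Then $e^{itP}=U_1(t)+\dots+U_N(t)$, where each family $U=U_k$ satisfies*

$$\|U(t)\|_{L^2\to L^2}\lesssim1,\qquad\big|\big(U(t)U(s)^*\big)(x,y)\big|\lesssim|t-s|^{-\sigma}.\tag{9}$$

We also use the Hardy–Littlewood–Sobolev inequality on $\mathbb R$:

$$\iint|\phi(t)|\,|t-s|^{\tau-1}|\psi(s)|\,dt\,ds\lesssim\|\phi\|_{2/(1+\tau)}\|\psi\|_{2/(1+\tau)},\qquad0<\tau<1.\tag{10}$$

**Proposition 3.** *If $U$ satisfies (9), then (OS) holds whenever $r>2$, $1<\beta\le\frac{2r}{r+2}$ and $\beta<\frac q2$.*

*Proof.* **Exponents.** Put $\theta=2/\alpha$. The assumptions say that

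$$\frac1a+\frac\sigma b=1,\qquad\frac\theta2<\frac1a<1,\qquad0<\theta\le\frac1b<1 .$$

Choose affine functions $\kappa(z)$ and $\lambda(z)$ with real coefficients such that $\kappa(\theta)=1/a$, $\lambda(\theta)=1/b$, and

$$0<\kappa(0)<1,\qquad\tfrac12<\kappa(1)<1,\qquad0\le\lambda(0)\le1,\qquad\lambda(1)=1 .$$

This is possible because, under the displayed constraints, $\kappa(\theta)$ ranges over $(\theta/2,1)$ and $\lambda(\theta)$ ranges over $[\theta,1]$.

**The analytic family.** By Lemma 1 we must prove $\operatorname{Tr}A_W^\alpha\lesssim\|W\|_*^\alpha$. By (3) and monotone convergence, we may assume that the nonzero values of $\|W(t)\|_b$ are bounded away from 0. Normalize $\|W\|_*=1$ and write

$$W=m^{1/a}G^{1/b},\qquad m(t)=\|W(t)\|_b^a,\qquad G(t,x)=\frac{W(t,x)^b}{\|W(t)\|_b^b}.$$

We set $G=0$ where $W=0$, and interpret every power of $0$ as $0$. Then $\int m\,dt=1$ and $\int G(t,x)\,dx\le1$. For $0\le\operatorname{Re}z\le1$, put $w_z=m^{\kappa(z)/2}G^{\lambda(z)/2}$ and define an operator on $L^2(\mathbb R\times X)$ by

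$$(K_zF)(t)=\int|t-s|^{\kappa(z)+\sigma\lambda(z)-1}\,w_z(t)U(t)U(s)^*w_z(s)F(s)\,ds .$$

The functions $w_z$ are uniformly bounded and have a fixed compact support. The real part of the exponent of $|t-s|$ stays in a compact subset of $(-1,\infty)$. So $\langle F,K_zF\rangle$ is bounded and continuous on the strip, and analytic inside it.

Let $Yf=W^{1/2}U(\cdot)f$. Then $K_\theta=YY^*$ and $A_W=Y^*Y$, so $\operatorname{Tr}A_W^\alpha=\operatorname{Tr}K_\theta^\alpha$.

**The two edges.** Let $\ell=\operatorname{Re}\lambda(z)\in[0,1]$. By (9) and the Riesz–Thorin theorem, $U(t)U(s)^*$ maps $L^{2/(1+\ell)}$ to $L^{2/(1-\ell)}$ with norm $\lesssim|t-s|^{-\sigma\ell}$. Hölder's inequality then gives

$$\big\|G(t)^{\lambda(z)/2}U(t)U(s)^*G(s)^{\lambda(z)/2}\big\|_{L^2\to L^2}\lesssim|t-s|^{-\sigma\ell}.$$

When $\ell=1$, the kernel bound in (9) gives the same estimate in Hilbert–Schmidt norm. Set

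$$k_\eta(t,s)=m(t)^{\eta/2}\,|t-s|^{\eta-1}\,m(s)^{\eta/2}.$$

On $\operatorname{Re}z=0$, the operator-valued kernel of $K_z$ has operator norm $\lesssim k_\eta(t,s)$, with $\eta=\kappa(0)$. Apply (10) with $\tau=\eta$, and use $\|m^{\eta/2}\phi\|_{2/(1+\eta)}\le\|\phi\|_2$. This gives $\|K_z\|\lesssim1$.

On $\operatorname{Re}z=1$, the kernel has Hilbert–Schmidt norm $\lesssim k_\eta(t,s)$, with $\eta=\kappa(1)$. Applying (10) with $\tau=2\eta-1$ gives

$$\|K_z\|_{HS}^2\lesssim\iint k_\eta^2\lesssim\|m^\eta\|_{1/\eta}^2=1 .$$

**Three lines.** Let $(F_j)$ be a finite orthonormal system in $L^2(\mathbb R\times X)$, and let $\nu_j>0$ satisfy $\sum\nu_j^\beta=1$. The function

$$\Psi(z)=\sum_j\nu_j^{\beta(1-z/2)}\langle F_j,K_zF_j\rangle$$

is bounded by $\|K_z\|$ on $\operatorname{Re}z=0$. By Cauchy–Schwarz, it is bounded by $\|K_z\|_{HS}$ on $\operatorname{Re}z=1$. Since $\beta(1-\theta/2)=1$, the three-lines theorem gives

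$$\sum_j\nu_j\langle F_j,K_\theta F_j\rangle=\Psi(\theta)\lesssim1,$$

with a constant independent of $W$. By (3) and $\ell^\beta$ duality, $\operatorname{Tr}K_\theta^\alpha\lesssim1$. ∎

*Proof of Theorem B.* The case $r=2$ follows from unitarity, so let $r>2$.

By hypothesis, $V$ is smooth up to $\partial M$ and is $O(\varrho^{2+\varepsilon})$. Its Taylor coefficients in $\varrho$ of orders 0, 1 and 2 therefore vanish, and $V=O(\varrho^3)$. Thus the Hassell–Zhang decomposition applies to $P$ itself, and no perturbation argument is needed.

The inequality $\frac{2r}{r+2}<\frac q2$ is equivalent to $r<\frac{2(d+1)}{d-1}$. Hence in both ranges $\beta\le\frac{2r}{r+2}$ and $\beta<\frac q2$. If $\beta=1$ we may increase it slightly, which only strengthens (OS). Proposition 3 now applies to each $U_k$, and

$$|e^{itP}f_j|^2\le N\sum_{k=1}^N|U_k(t)f_j|^2$$

completes the proof. ∎

## 5. The geodesic flow

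The two theorems combine to give the velocity-average estimate underlying [H, Corollary 1.8].

**Corollary 4.** *Let $g$ be a nontrapping scattering metric on $\mathbb R^d$, $d\ge3$, with $|\partial^\mu g_{jk}|\lesssim\langle x\rangle^{-|\mu|}$ and $p=\sum g^{jk}\xi_j\xi_k\in S^{2,0}$. Then (1) holds, with some finite $C_0$, for $2\le r<\frac{2(d+1)}{d-1}$ and $\beta=\frac{2r}{r+2}$.*

*Proof.* The operator $-\Delta_g$ is nonnegative. An element of its $L^2$ kernel is constant, hence zero. A harmonic function tending to 0 at infinity vanishes by the maximum principle, so there is no zero resonance. Thus Theorem B applies with $V=0$.

Put $Q=(g^{jk})$ and $\gamma=(\det g)^{1/4}$. The function $\gamma$ is bounded above and below and has bounded derivatives. Multiplication by $\gamma$ is unitary from $L^2(dg)$ to $L^2(dx)$, and

$$P:=\gamma(-\Delta_g)\gamma^{-1}=D\cdot QD+\gamma^{-1}\operatorname{div}(Q\nabla\gamma).$$

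After reversing time, we see that $e^{-itP}$ satisfies (OS) on $L^2(dx)$. Since $P$ has the form (4) with $c$ real and bounded, §3 applies without change. ∎
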